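# Completing and decoupling metric perturbations in near-horizon extremal geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Stein used the isometries of near-horizon extremal Kerr (NHEK) to reduce the linearized Einstein equations to ten coupled ordinary differential equations. They left the completeness of their basis open, and the equations coupled. We settle both problems for every vacuum throat fibred over $AdS_2$, in four or more dimensions. We (i) show that the highest- and lowest-weight modules are incomplete, and supply the missing principal-series and null modes; (ii) reduce the separated equations, with any conserved source, to one self-adjoint elliptic equation on the horizon, and solve the null sector separately; and (iii) prove that smooth perturbations of nonzero rotational charge correspond one-to-one, modulo gauge, to solutions of the Durkee–Reall curvature equation. In NHEK the ten equations become two uncoupled spheroidal equations, apart from four axisymmetric weights which we also treat.

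## I. Introduction

A perturbative calculation on a black hole background needs a basis in which any source can be expanded, and a way to solve the field equations for each basis element. Spherical symmetry provides both. For rotating black holes one usually solves a curvature equation [1] instead, and must then ask whether the curvature determines the metric.

For Kerr this question has a long history. Wald classified the vacuum perturbations invisible to the Teukolsky scalars [2]. Metric reconstruction now allows general sources [3], and vacuum metric perturbations have recently been separated directly [4]. These results concern four-dimensional type D backgrounds. In NHEK [5], the Teukolsky modes were found in [6], and axisymmetric metric perturbations were studied in [7].

Less is known in higher dimensions. Durkee and Reall found a decoupled equation for a Weyl component on near-horizon geometries, and noted that it misses perturbations for which that component vanishes [8]. Hertz potentials produce metric perturbations from solutions of such equations [9]. To our knowledge, it has not been shown on a general throat that the curvature equation captures all metric perturbations, with or without sources.

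Chen and Stein [10] worked with the metric itself. They expanded it in highest-weight modules of $SL(2,\mathbb R)\times U(1)$ and obtained ten coupled equations in the polar angle for each azimuthal number $m$ and weight $h$. They suggested that the highest- and lowest-weight modules together might be complete.

In this paper we (i) disprove that suggestion and construct a complete basis, (ii) decouple or solve the sourced equations on every element of it, and (iii) remove the mode ansatz altogether when the rotational charge is nonzero. The decoupling can be summarized as

$$
\left(\begin{array}{c}\text{linearized Einstein equations}\\ \text{modulo gauge}\end{array}\right)
\quad\Longleftrightarrow\quad
\big[\mathcal O-h(h+1)\big]Y=J .
$$

Here $Y$ is the trace-free part of the perturbed horizon metric, $J$ is built from the source, and $\mathcal O$ is self-adjoint and independent of $h$. We assume no symmetry beyond that of the fibration over $AdS_2$.

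Several ingredients are borrowed. The triangular form of Einstein's equations in a null gauge goes back to Bondi and Sachs. It underlies the corrector method of [3] and the stationary horizon expansions of [11,12]. The operator $\mathcal O$ is that of [8], for a rescaled unknown. Our scalar expansion is a version of the Plancherel formula on $AdS_3$ (see [13]), and the null modes are Lorentzian relatives of the discrete tensor modes on the hyperbolic plane [14].

The paper is arranged as follows. Sec. II introduces the geometry and the function spaces. Sec. III proves completeness. Sec. IV decouples the equations and then specializes to NHEK. We conclude in Sec. V, and collect the longer calculations in the appendices.

## II. Near-horizon geometries and blocks

### A. The metric and its ladder operators

Let $(\mathcal S,\gamma)$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $K$ be a Killing field on it, and $\sigma>0$ a function invariant under $K$. We consider solutions of $R_{ab}=\lambda g_{ab}$ of the form

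$$
ds^2=\sigma\,d\hat s^2+\gamma_{ij}(dx^i+K^iA)(dx^j+K^jA). \tag{1}
$$

In Poincaré and global coordinates the base metric and gauge field are

$$
\begin{aligned}
d\hat s^2&=-R^2dT^2+dR^2/R^2, & A&=R\,dT,\\
d\hat s^2&=-\cosh^2\!z\,d\tau^2+dz^2, & A&=\sinh z\,d\tau .
\end{aligned}
$$

We also use $\psi\in(0,\pi)$, defined by $\sinh z=-\cot\psi$. Eq. (1) is the general form of a rotating vacuum throat with an $AdS_2$ base [15]. It includes the extremal Myers–Perry and black ring throats. NHEK has $\lambda=0$ and

$$
\sigma=1+u^2,\qquad \gamma=\frac{du^2}{G}+4G\,d\Phi^2,\qquad G=\frac{1-u^2}{1+u^2},\qquad K=\partial_\Phi. \tag{2}
$$

Indices $i,j,k$ refer to $\mathcal S$, and $\nabla_i$ is the connection of $\gamma$. Integrals over $\mathcal S$ use the volume form of $\gamma$.

The null normals to $\mathcal S$, in the two coordinate systems, are

$$
e_\pm=R\partial_R\pm(R^{-1}\partial_T-K),\qquad
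e_\pm=\partial_z\pm(\operatorname{sech}z\,\partial_\tau-\tanh z\,K).
$$

They obey $g(e_+,e_-)=2\sigma$. The *boost weight* $n$ of a tensor component is its number of lower $+$ indices minus its number of lower $-$ indices. A field has *charge* $q$ if $\mathcal L_K=iq$ on it. In NHEK, $q=m$.

Put $\mu=n+iq$. On a component of boost weight $n$, the covariant derivatives along the base are

$$
D_\pm=R\partial_R\pm(R^{-1}\partial_T-\mu),\qquad
D_\pm=\partial_z\pm(\operatorname{sech}z\,\partial_\tau-\mu\tanh z). \tag{3}
$$

They change $n$ by $\pm1$ and commute with the isometries. Direct substitution gives

$$
\Omega\equiv D_-D_++\mu(\mu+1)=D_+D_-+\mu(\mu-1), \tag{4}
$$

so $\Omega$ commutes with $D_\pm$. This is the Casimir operator of [10]. Indeed, their generator $H_-$ satisfies $[H_-,e_\pm]=\pm(2/R)e_\pm$, so the generators act on frame components as on scalars with $iq$ replaced by $\mu$.

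Reversing time exchanges $e_+$ with $e_-$ and sends $K\to-K$. Every statement below therefore has a *mirror* version.

### B. Blocks

A *block* $V$ of charge $q$ consists of spaces $V_n$ of functions on the base, for $|n|\le2$. They are preserved by $\Omega$ and mapped into each other by $D_\pm$. We also allow quotients of blocks. A tensor lies in $V$ if each component of boost weight $n$ has base dependence in $V_n$, and is smooth and of charge $q$ on $\mathcal S$.

The highest-weight ansatz of [10] is the block $P(h)$:

$$
V_n=\mathbb C\,R^h,\qquad D_\pm=h\mp\mu,\qquad \Omega=h(h+1). \tag{5}
$$

Suppose two blocks have one-dimensional spaces over the same range of $n$, the same $\Omega$, and $D_-\neq0$ between adjacent spaces. Then they are isomorphic, because we can normalize $D_-$ to one and recover $D_+$ from Eq. (4).

We write the field equations for a perturbation $\mathbf h$ as

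$$
\mathcal E_{ab}[\mathbf h]\equiv\delta(R_{ab}-\lambda g_{ab})=\Theta_{ab},\qquad
\Theta_{ab}=8\pi\Big(T_{ab}-\frac1d\,g_{ab}T^c{}_c\Big).
$$

Let $\mathcal K\xi=\mathcal L_\xi g$, and let $\mathcal B$ be the divergence of the trace-reverse. Gauge invariance and the Bianchi identity say that

$$
\text{vectors}\xrightarrow{\ \mathcal K\ }\text{symmetric tensors}\xrightarrow{\ \mathcal E\ }\text{symmetric tensors}\xrightarrow{\ \mathcal B\ }\text{vectors} \tag{6}
$$

is a complex.

**Lemma 1.** *These operators preserve every block, and take the same form in isomorphic blocks. An operator of order $r$ changes the boost weight by at most $r$.*

*Proof.* The part of $[e_+,e_-]$ tangent to $\mathcal S$ is $2K$. The Koszul formula therefore expresses the spacetime connection through $D_\pm$, $\nabla_i$, and tensors on $\mathcal S$ built from $\sigma$ and $K$. Only $D_\pm$ change the boost weight. Eq. (4) reduces any product of them to a power of $D_+$ or $D_-$ times a polynomial in $\Omega$. ∎

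Denote the cohomology of Eq. (6) in a block by $H^0(V),\dots,H^3(V)$. Thus $H^0$ consists of Killing fields, and $H^1$ of vacuum solutions modulo gauge. The space $H^2$ consists of conserved sources modulo those that admit a solution. A short exact sequence of blocks gives the usual long exact sequence in cohomology.

**Lemma 2.** *If all $\dim V_n\le1$, the complex (6) is Fredholm, with Green's operators that are continuous on smooth fields. Moreover, $H^r(P(h))$ is dual to $H^{3-r}(P(-1-\bar h))$. A conserved source in $P(h)$ admits a solution in $P(h)$ if and only if*

$$
\int_{\mathcal S}\sigma\,\overline{\mathbf h'}^{\,ab}\,T_{ab}=0 \tag{7}
$$

*for every vacuum solution $\mathbf h'$ in $P(-1-\bar h)$. The same pairing relates a sub-block to the quotient by its annihilator.*

*Proof.* At fixed $q$ the $D_\pm$ are numbers. The principal symbols on $\mathcal S$ are then those of linearized gravity at a spacelike covector. They form an exact sequence, separately in each boost weight. The operators commute with $\mathcal L_K$, so Hodge theory for elliptic complexes [16] applies in the sector of charge $q$.

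A current bilinear in $\overline{P(-1-\bar h)}$ and $P(h)$ has a $T$-independent time component and an $R$-independent radial component. Its divergence is therefore a total derivative on $\mathcal S$. Hence, under Eq. (7), the linearized Einstein operator is formally self-adjoint, and $\mathcal K$ is adjoint to a multiple of the divergence. Duality follows from the Fredholm property. ∎

## III. Completeness in global coordinates

In this section we find a complete basis for scalars, vectors, and symmetric tensors. After a Fourier transform in $\tau$ and a decomposition into charges, each frame component is a function of $z$ with time dependence $e^{-i\omega\tau}$. We use the space $L^2=L^2(\mathbb R,\cosh z\,dz)$, which for scalars gives the inner product of [10].

Consider scalars first, and write $F=(\cosh z)^{-1/2}\phi$. By Eqs. (3) and (4), the operator $-\Omega-\frac14$ acts on $\phi$ as

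$$
-\partial_z^2+\frac{\frac14+q^2-\omega^2-2\omega q\sinh z}{\cosh^2z}. \tag{8}
$$

This is the Scarf II potential. Its bound states are known to have energies $-(|\omega|-\frac12-k)^2$, for integers $0\le k<|\omega|-\frac12$ [17]. They give normalized modes $F_k$ with $h=k-|\omega|$.

The potential decays exponentially, so the bound and scattering states together are complete [18]. For real $\nu\ne0$, let $F_\nu$ correspond to the scattering state with incoming wave $e^{i\nu z}$ of unit amplitude. These are the principal-series modes, with $h=-\frac12+i\nu$.

Vectors and tensors need a third family, which we call *null modes*:

$$
Z_a^\pm=(\sin\psi)^{a\pm iq}\,e^{-i\omega(\tau\pm\psi)},\qquad a=1,2. \tag{9}
$$

They have boost weight $\pm a$, lie in $L^2$, and satisfy $D_\mp Z_a^\pm=0$. Their weights are $h=-a\mp iq$.

**Theorem 1.** *Let $\omega$ be real, and suppose that $q\neq0$ or $\omega\notin\mathbb Z$. Every $f\in L^2$ of boost weight $\pm n$, with $n=0,1,2$, has a unique expansion convergent in $L^2$,*

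$$
f=\sum_k c_k\,D_\pm^nF_k+\int_{\mathbb R}\frac{d\nu}{2\pi}\,c_\nu\,D_\pm^nF_\nu+\sum_{a=1}^n b_a\,D_\pm^{n-a}Z_a^\pm . \tag{10}
$$

*For smooth $f$ of compact support, the coefficient belonging to $F=F_k$ or $F_\nu$ is $\langle F,D_\mp^nf\rangle/p(h(h+1))$, where*

$$
p(x)=\prod_{a=1}^n\big[x-(a\pm iq)(a-1\pm iq)\big].
$$

*Proof.* Eq. (4) gives $D_\mp^nD_\pm^n=p(\Omega)$ on scalars, where $\Omega$ is self-adjoint. If $q\ne0$, the roots of $p$ are not real. If $q=0$, they lie in $\{0,2\}$, and these values belong to the spectrum only for integer $\omega$. So $p(\Omega)$ is invertible.

Let $W^r$ be the Sobolev space of order $r$ for $(\cosh z)^{1/2}f$. All coefficients in $D_\pm$ are bounded with all their derivatives. Hence $D_\pm$ maps $W^r$ to $W^{r-1}$, and $p(\Omega)^{-1}$ maps $W^{-n}$ to $W^n$. Define

$$
F=p(\Omega)^{-1}D_\mp^nf\in W^n,\qquad f_0=f-D_\pm^nF .
$$

Then $D_\mp^nf_0=0$, and this splitting is unique because $p(\Omega)$ is injective.

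The scalar expansion of $F$ converges in $W^n$, so we may apply $D_\pm^n$ term by term. This gives the first two terms of Eq. (10).

The ordinary differential equation $D_\mp^nf_0=0$ has an $n$-dimensional solution space. The functions $D_\pm^{n-a}Z_a^\pm$ solve it. They are independent, since $D_\mp D_\pm Z_1^\pm=-2(1\pm iq)Z_1^\pm$. This gives the last term. ∎

The excluded frequencies have measure zero. Theorem 1 therefore expands any square-integrable field, with the expansion in $z$ performed before the integral over $\omega$.

The highest-weight scalar of [10] is $(\sin\psi)^{-h}e^{ih\tau+m\psi}$ times the azimuthal phase, and its $k$th descendant has $\omega=k-h$. The normalizable descendants are the bound states $F_k$ with $\omega>0$. The lowest-weight modules give those with $\omega<0$. The highest-weight conditions fix each tensor component up to a constant, so the corresponding tensor modes are $D_\pm^nF_k$.

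The two families of modules thus supply only the first sum in Eq. (10). This sum is finite at each frequency, and empty for $|\omega|\le\frac12$. *The modules are therefore not complete.* For vectors and tensors they remain incomplete even after the principal series is added.

Each scalar mode in Eq. (10) generates a block with $V_{\pm n}=\mathbb C\,D_\pm^nF$. Since $p\ne0$, all its ladder maps are nonzero, and it is isomorphic to $P(h)$. The principal series consequently obeys the equations of [10], continued to complex $h$. The null modes generate smaller blocks, which we treat in Sec. IV B.

## IV. Decoupling of the separated equations

In this section we first decouple the equations in a general class of blocks. We then treat the null modes, arbitrary smooth perturbations, and NHEK.

### A. Regular blocks

Call a block *regular* if $D_-:V_n\to V_{n-1}$ is bijective for $n=-1,0,1,2$. By Eq. (5), $P(h)$ is regular unless $h+iq\in\{1,0,-1,-2\}$. Its mirror is regular unless $h-iq$ lies in that set. Hence one of the two is regular except when

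$$
q=0,\qquad h\in\{1,0,-1,-2\}. \tag{11}
$$

In $P(h)$, inverting $D_-$ means dividing by a number.

With $\zeta=K-\nabla\sigma$, define an operator on trace-free symmetric tensors on $\mathcal S$ by

$$
\begin{aligned}
\mathcal OY_{ij}={}&\sigma\Delta_LY_{ij}-\nabla^k\sigma\,\nabla_kY_{ij}
+2\zeta_{(i}\nabla^kY_{j)k}-2\zeta^k\nabla_{(i}Y_{j)k}\\
&-2Y_{k(i}\nabla_{j)}K^k-(q^2+2\lambda\sigma)Y_{ij}.
\end{aligned} \tag{12}
$$

Here $\Delta_L=-\nabla^k\nabla_k+\text{curvature}$ is the Lichnerowicz operator of $\gamma$.

The operator $\mathcal O$ is elliptic and self-adjoint in $L^2(\mathcal S)$. Its first two terms together are symmetric. After integration by parts, the two $\zeta$ terms contribute

$$
4\int_{\mathcal S}\nabla_iK_k\,\overline{Y'}^{\,ij}Y_j{}^k
$$

to $\langle Y',\mathcal OY\rangle-\langle\mathcal OY',Y\rangle$. The $\nabla K$ term contributes the negative of this. So $\mathcal O$ has a real discrete spectrum.

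**Theorem 2.** *Let $\Theta$ be a conserved source in a regular block. Every perturbation in the block is gauge equivalent to exactly one with $\mathbf h_{-a}=0$. In this gauge, let $Y$ be the trace-free part of $\mathbf h_{ij}$. The solutions of $\mathcal E[\mathbf h]=\Theta$ correspond one-to-one to the solutions of*

$$
(\mathcal O-\Omega)Y=J, \tag{13}
$$

*with $J$ given by Eq. (17). All other components follow from $Y$ and $\Theta$ by differentiation and inversion of $D_-$.*

*Proof.* There are four steps.

*a. Gauge.* By Lemma 1,

$$
(\mathcal K\xi)_{--}=2D_-\xi_-,\qquad
(\mathcal K\xi)_{-i}=D_-\xi_i+\cdots,\qquad
(\mathcal K\xi)_{-+}=D_-\xi_++\cdots .
$$

The dots contain only components of $\xi$ of lower boost weight. We can therefore solve uniquely for $\xi_-$, $\xi_i$, and $\xi_+$ in turn to set $\mathbf h_{-a}=0$.

*b. Three triangular equations.* Put $t=\gamma^{ij}\mathbf h_{ij}$ and $b_i=\frac12D_-\mathbf h_{+i}$. App. A gives

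$$
\mathcal E_{--}=-\tfrac12D_-^2t, \tag{14}
$$

$$
\mathcal E_{-i}=\tfrac12D_-\Big[\nabla^j\mathbf h_{ij}-\nabla_it+\tfrac12t\nabla_i\ln\sigma+\sigma^{-1}\big(\mathbf h_{ij}K^j+\tfrac12tK_i+b_i\big)\Big], \tag{15}
$$

$$
\mathcal E_{+-}=\frac{1}{4\sigma}D_-^2\mathbf h_{++}+(\text{terms in }\mathbf h_{ij}\text{ and }b_i). \tag{16}
$$

Given $Y$ and $\Theta$, these determine $t$, then $\mathbf h_{+i}$, then $\mathbf h_{++}$. The result has the form $\mathbf h=\mathbf h^\Theta+\mathbf h^Y$. The first part is obtained by setting $Y=0$, and the second by setting $\Theta=0$.

*c. The trace-free equation.* App. A also gives $2\sigma\,\mathcal E_{ij}[\mathbf h^Y]=(\mathcal O-\Omega)Y_{ij}$. The trace-free part of the $ij$ equation is thus Eq. (13), with

$$
J_{ij}=2\sigma\big(\Theta_{ij}-\mathcal E_{ij}[\mathbf h^\Theta]\big)^{\text{trace-free}}. \tag{17}
$$

*d. The remaining equations.* Let $\mathcal R=\mathcal E[\mathbf h]-\Theta$, and let $\mathcal G$ be its trace-reverse. Then $\mathcal G$ is divergence-free, and

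$$
\nabla^a\mathcal G_{ab}=\frac1{2\sigma}D_-\mathcal G_{+b}+\cdots, \tag{18}
$$

where the dots contain only components of lower boost weight than $\mathcal G_{+b}$.

All components of negative boost weight vanish by step b. Taking $b=-$ in Eq. (18) gives $0=\mathcal G_{+-}=-\sigma\gamma^{ij}\mathcal R_{ij}$. Together with steps b and c, this shows that all components of boost weight zero vanish. Taking $b=i$ and then $b=+$ gives $\mathcal G_{+i}=\mathcal G_{++}=0$. ∎

The vacuum part of the solution is explicit. It has $t=0$ and

$$
\begin{aligned}
b_i&=-\sigma\nabla^jY_{ij}-Y_{ij}K^j,\qquad \mathbf h_{+i}=2D_-^{-1}b_i,\\
\mathbf h_{++}&=-4D_-^{-2}\Big[\nabla^i(\sigma b_i)+2K^ib_i+Y_{ij}K^iK^j+\sigma\nabla_i(Y^{ij}\nabla_j\sigma)\Big].
\end{aligned} \tag{19}
$$

In a regular $P(h)$, Eq. (13) is solved by expanding in eigentensors $Y_\alpha$ of $\mathcal O$, with eigenvalues $o_\alpha$:

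$$
Y=\sum_\alpha\frac{\langle Y_\alpha,J\rangle}{o_\alpha-h(h+1)}\,Y_\alpha .
$$

If a denominator vanishes, a solution in the block exists exactly when the corresponding numerators vanish.

Step a shows that $H^0=0$ in a regular block. The triangular form of Eq. (18) shows that $H^3=0$. Since $\mathcal O$ and its mirror are self-adjoint, we conclude that

$$
H^r(P(h))=0\ \text{ for all } r\quad\text{whenever }h(h+1)\notin\mathbb R. \tag{20}
$$

### B. Null blocks

For $c=-1,0,1,2$, the map $D_-=n-c$ in $P(-c-iq)$ vanishes at $n=c$. The spaces with $n\ge c$ therefore form a sub-block $U_c$. Let $L_c$ be the quotient, which has $n<c$. The null modes $Z_a^+$ and $Z_a^-$ generate blocks isomorphic to $U_a$ and $L_{1-a}$, respectively.

Let $\mathfrak k$ be the algebra of Killing fields of $\gamma$ that preserve $\sigma$ and $K$.

**Theorem 3.** *(a) If $q\ne0$, all cohomology of $U_c$ and $L_c$ vanishes. Every conserved source in these blocks has a solution, unique up to gauge.*

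*(b) If $q=0$, then $H^1(U_2)\cong\mathbb C$ and $H^1(U_1)\cong\mathfrak k\otimes\mathbb C$. A conserved source in $U_2$ admits a solution in that block if and only if $\int_{\mathcal S}T_{++}=0$. In $U_1$ the condition is $\int_{\mathcal S}B^iT_{+i}=0$ for all $B\in\mathfrak k$. The mirror statements hold for $L_{-1}$ and $L_0$.*

*Proof of (a).* Consider also $P(c-1+iq)$. It has the same Casimir, $(c+iq)(c-1+iq)$, but now $D_+$ vanishes at $n=c-1$. In both blocks, all other ladder maps are nonzero. We obtain two exact sequences,

$$
0\to U_c\to P(-c-iq)\to L_c\to0,\qquad
0\to L_c\to P(c-1+iq)\to U_c\to0 .
$$

The Casimir has imaginary part $q(2c-1)\neq0$. By Eq. (20), both middle blocks have no cohomology. Hence

$$
H^r(U_c)\cong H^{r+1}(L_c)\cong H^{r+2}(U_c)
$$

for every integer $r$. The complex has finite length, so all these spaces vanish.

*Proof of (b).* Let $v=\tau+\psi$ and $y=\sinh z$. After a shift along $K$, we have $d\hat s^2=-(1+y^2)dv^2+2\,dv\,dy$ and $A=y\,dv$. For any function $F(v)$,

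$$
\xi=F\partial_v-(yF'+F'')\partial_y+F'K
\quad\Longrightarrow\quad
\mathcal L_\xi g=-2\sigma(F'+F''')\,dv^2. \tag{21}
$$

The block $U_2$ contains no vectors, and its only tensor component is $\mathbf h_{++}=\sigma CZ_2^+$, with $C$ a function on $\mathcal S$. The field equation is a second-order elliptic equation for $C$. Its coefficients are real, as one sees in the realization $U_2\subset P(-2)$. Constants solve it by Eq. (21), so it has no zeroth-order term. The strong maximum principle shows that $C$ is constant.

In $U_1$ the map $D_+:V_1\to V_2$ is bijective, and $(\mathcal K\xi)_{++}=2D_+\xi_+$. The condition $\mathbf h_{++}=0$ therefore fixes the gauge completely. What remains is $\mathbf h_{+i}=B_iZ_1^+$, and we may take the vector $B$ on $\mathcal S$ to be real. By App. A, the vacuum equations are

$$
\nabla_iB^i=0,\qquad \nabla^j(\mathcal L_B\gamma)_{ij}=(\mathcal L_B\eta)_i,\qquad \eta_i=\frac{\nabla_i\sigma+K_i}{\sigma}. \tag{22}
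$$

Contract the second equation with $B^i$ and integrate. The right side gives $\int B^j\nabla_j(B^i\eta_i)=0$, and the left side gives $-\frac12\int|\mathcal L_B\gamma|^2$. So $B$ is a Killing field, and then $\mathcal L_B\eta=0$.

Since $q=0$, we have $[K,B]=0$. With $f=B^i\nabla_i\ln\sigma$, the equation $\mathcal L_B\eta=0$ reads $\nabla_if=fK_i/\sigma$. The function $f$ integrates to zero, so it vanishes somewhere. This linear equation then makes it vanish everywhere. Thus $B\in\mathfrak k$, and conversely every such $B$ solves Eq. (22).

Finally, Lemma 2 pairs $U_a$ with $L_{1-a}$. Inserting the mirror solutions into Eq. (7) gives the stated conditions on the source. ∎

The solutions in part (b) are generated by Eq. (21) and by $\xi=F(v)B$, vector fields that lie outside the null blocks. They are the familiar time-reparametrization and rotational modes of the throat. Theorem 3 shows that the null sector contains nothing else. Theorems 2 and 3 together cover every mode in Eq. (10).

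### C. Arbitrary smooth perturbations

We now drop the mode ansatz. Take any open region of $AdS_2$ that meets each null line along $e_-$ in a connected set. Examples are the global spacetime, the Poincaré patch, and the near-extremal exterior. We impose no boundary or falloff conditions.

The map $D_-$ is surjective on smooth fields in such a region, so the gauge $\mathbf h_{-a}=0$ can be reached. In this gauge $\delta R_{-i-j}=-\frac12D_-^2\mathbf h_{ij}$, and hence

$$
\Psi_{ij}\equiv-2\,\delta C_{-i-j}=D_-^2Y_{ij}.
$$

This quantity is gauge invariant, because the background curvature has only components of boost weight zero. Applying $D_-^2$ to Eq. (13) gives

$$
(\mathcal O-\Omega)\Psi=D_-^2J. \tag{23}
$$

The right side is a local expression in $\Theta$, by Eqs. (14), (15), and (17). In vacuum this is the equation of Durkee and Reall [8].

**Theorem 4.** *Let $q\ne0$, and let $\Theta$ be any smooth conserved source of charge $q$. The map $\mathbf h\mapsto\Psi$ is a bijection from the smooth solutions of $\mathcal E[\mathbf h]=\Theta$ of charge $q$, modulo smooth gauge transformations, onto the smooth solutions of Eq. (23) of charge $q$. In particular, a vacuum perturbation with $q\neq0$ and $\Psi=0$ is pure gauge.*

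*Proof.* Let $V$ be the block of all smooth fields. Define

$$
N^c_n=\ker D_-^{\,n-c+1}\quad(n\ge c),\qquad N^c_n=0\quad(n<c).
$$

By Eq. (4) these are sub-blocks, and they form a filtration

$$
N\equiv N^{-1}\supset N^0\supset N^1\supset N^2\supset N^3=0 .
$$

The quotient $V/N$ is regular, since $D_-$ is surjective and $D_-f\in N$ implies $f\in N$. Also $N_{-2}=0$. Thus $D_-^2$ identifies $(V/N)_0$ with $V_{-2}$, and Theorem 2 gives the claimed bijection for solutions in $V/N$.

Next we show that $N$ has no cohomology. The map $D_-^{\,n-c}$ identifies $(N^c/N^{c+1})_n$ with the kernel of $D_-$ at boost weight $c$. An element of that kernel is fixed by its values on one curve transverse to the null lines. On it, $\Omega=(c+iq)(c-1+iq)$.

A field in $N^c/N^{c+1}$ is therefore a smooth one-parameter family of fields in $U_c$. By Theorem 3(a), $U_c$ has no cohomology. By Lemma 2, its Green's operators preserve smooth dependence on the parameter. So each quotient $N^c/N^{c+1}$ has no cohomology, and neither does $N$.

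Now take a solution in $V/N$ and lift it to $V$. Its error is a conserved source in $N$, which can be removed because $H^2(N)=0$. This proves surjectivity. Two solutions with the same $\Psi$ differ, after a gauge transformation, by a vacuum solution in $N$. That solution is pure gauge because $H^1(N)=0$. This proves injectivity. ∎

The hypothesis $q\neq0$ is needed. In NHEK, the rescaling $\mathbf h=g$ has $\Psi=0$ but changes the horizon area.

Vacuum reconstruction still works at $q=0$, provided $0$ and $2$ are not eigenvalues of $\mathcal O$. The filtration shows that $p_0(\Omega)=\Omega^2(\Omega-2)^2$ annihilates $N$. Given a vacuum solution $\Psi$ of Eq. (23), take the solution in $V/N$ belonging to $p_0(\mathcal O)^{-1}\Psi$ and lift it to $\tilde{\mathbf h}$. Then $p_0(\Omega)\tilde{\mathbf h}$ is an exact vacuum solution with curvature $\Psi$.

### D. Near-horizon extremal Kerr

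For the geometry (2), let $E_1=\sqrt G\,\partial_u$ and $E_2=\partial_\Phi/(2\sqrt G)$. Put $\mathsf m=E_1+i\epsilon E_2$, with $\epsilon=\pm1$. The two helicities of $Y$ are

$$
Y_{ij}=\frac{1-i\epsilon u}{1+i\epsilon u}\,S(u)\,e^{im\Phi}\,\mathsf m_i\mathsf m_j .
$$

They do not mix. With $s=2\epsilon$, App. B shows that $\mathcal O$ acts on $S$ as

$$
-\frac{d}{du}(1-u^2)\frac{d}{du}+\frac{m^2+s^2+2msu}{1-u^2}+smu-\frac{m^2u^2}{4}-\frac{7m^2}{4}. \tag{24}
$$

This is the spin-weighted spheroidal operator with spheroidicity $m/2$, shifted by a constant. Its eigenvalues are $E_{\ell m}-7m^2/4$ for $\ell\ge\max(2,|m|)$, where $E_{\ell0}=\ell(\ell+1)$. They agree with the Teukolsky spectrum of [6].

The eigenvalues are simple for each helicity. The reflection $u\to-u$ shows that they are the same for both helicities, and the mirror operator has the same spectrum.

**Theorem 5.** *Fix $m\in\mathbb Z$ and $h\in\mathbb C$. Consider the solutions of the ten vacuum equations of [10] that are smooth at the poles, modulo gauge transformations of the same weight. This space has the following dimension.*

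| Case | Dimension |
|---|---|
| $h(h+1)=E_{\ell m}-7m^2/4$ for some $\ell$ | 2 |
| $m=0$ and $h=1$ or $0$ | 2 |
| $m=0$ and $h=-1$ or $-2$ | 1 |
| all other $(m,h)$ | 0 |

*The number of solvability conditions (7) on a conserved source of weight $h$ is the entry for $-1-\bar h$.*

*Proof.* Away from the weights (11), use Theorem 2 or its mirror, together with Eq. (24). Those four weights are treated in App. C. The last statement is Lemma 2. ∎

For example, take $m=h=0$, the case relevant to higher-derivative deformations of the throat [19]. The dual solution is $\mathcal L_{T\partial_\Phi}g$, so the only condition is

$$
\int_{-1}^1\sigma\,T^T{}_\Phi\,du=0 .
$$

A source invariant under all the isometries has only components of boost weight zero, and satisfies this automatically. Every such smooth conserved source therefore has a metric response that is smooth at both poles.

## V. Conclusions and future work

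We have extended the symmetry-adapted method of [10] in three ways, each valid on any vacuum throat of the form (1). First, we completed the basis with principal-series and null modes. Second, we decoupled or solved the sourced equations on every element of that basis. Third, we proved that the decoupled curvature equation is equivalent to the full linearized Einstein equations at nonzero charge. In NHEK we counted the solutions and the source obstructions at every weight.

*Future work.* We have not estimated the sum over the solved modes. Such estimates require boundary conditions, particularly where an eigenvalue of $\mathcal O$ meets the principal series. In higher dimensions the four weights (11) have finite-dimensional solution spaces by Lemma 2, but their dimensions depend on the horizon and remain to be computed. It would also be useful to extend the argument to Einstein–Maxwell throats.

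## Appendix A: The linearized Ricci tensor

Consider metrics

$$
\sigma\,d\hat s^2+\gamma_{ij}(dx^i+s^i)(dx^j+s^j),
$$

where $\gamma_{ij}$ and the base one-forms $s^i$ may depend on all coordinates. With $\hat\nabla$ the $AdS_2$ connection, define

$$
\mathcal D_\pm=\hat\nabla_\pm-\mathcal L_{s_\pm},\qquad
\chi_\pm=\tfrac12\mathcal D_\pm\gamma,\qquad
\theta_\pm=\operatorname{tr}\chi_\pm,\qquad
2w=\hat\nabla_-s_+-\hat\nabla_+s_-+[s_+,s_-].
$$

Base indices $I=\pm$ are raised with $\hat g$, where $\hat g_{+-}=2$. Put $\Lambda=\ln\sigma$, and let $r_{ij}$ be the Ricci tensor of $\gamma$. Eqs. (27)–(29) of [20], written covariantly on the base, are

$$
\begin{aligned}
R_{\pm\pm}={}&-\mathcal D_\pm\theta_\pm-\chi_\pm\!\cdot\chi_\pm+\theta_\pm\mathcal D_\pm\Lambda,\\
R_{\pm i}={}&\nabla^j\chi_{\pm ij}-\nabla_i\theta_\pm-\tfrac12\nabla_i\mathcal D_\pm\Lambda+\tfrac12\theta_\pm\nabla_i\Lambda\mp\tfrac12(\mathcal D_\pm+\theta_\pm)(w_i/\sigma),\\
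R_{ij}={}&r_{ij}-\nabla_i\nabla_j\Lambda-\tfrac12\nabla_i\Lambda\nabla_j\Lambda-\frac{w_iw_j}{2\sigma^2}
-\frac1\sigma\Big[(\mathcal D_I+\theta_I)\chi^I_{ij}-2\chi_{Ik(i}\chi^{Ik}{}_{j)}\Big],\\
R_{+-}={}&-2-\mathcal D_{(+}\theta_{-)}-\chi_+\!\cdot\chi_-+\theta_{(+}\mathcal D_{-)}\Lambda
-(\mathcal D^I+\theta^I)\mathcal D_I\Lambda+\frac{|w|^2}{\sigma}-\nabla^i\nabla_i\sigma .
\end{aligned} \tag{A1}
$$

They are stated in [20] for $d=2$. Their Gauss–Codazzi–Ricci derivation is independent of $d$ once the intrinsic term is written as $r_{ij}$.

The background has $\chi_\pm=0$, $\mathcal D_\pm\Lambda=0$, and $w=K$. Perturb it by $\delta\gamma_{ij}=\mathbf h_{ij}$, $\delta s_+^i=B^i=\mathbf h_+{}^i$, and $\delta s_-=0$. Then

$$
\delta\chi_{-ij}=\tfrac12D_-\mathbf h_{ij},\qquad
\delta\chi_{+ij}=\tfrac12\big(D_+\mathbf h_{ij}-\mathcal L_B\gamma_{ij}\big),\qquad
\delta w^i=b^i,\qquad
\delta\mathcal D_+=-\mathcal L_B .
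$$

The component $\mathbf h_{++}$ is not included in this family. By Lemma 1 it cannot affect equations of negative boost weight, and it enters those of boost weight zero only through the principal part of $\mathcal E$. Its sole such contribution is $D_-^2\mathbf h_{++}/(4\sigma)$ in $\mathcal E_{+-}$. This proves Eq. (16), and the first two lines of Eq. (A1) give Eqs. (14) and (15).

At boost weight zero, $D_+D_-+D_-D_+=2(\Omega+q^2)$. The third line of Eq. (A1) therefore gives

$$
\begin{aligned}
\mathcal E_{ij}={}&\delta r_{ij}+\delta\Gamma^k_{ij}\nabla_k\Lambda-\lambda\mathbf h_{ij}-\frac{\Omega+q^2}{2\sigma}\mathbf h_{ij}\\
&+\frac1\sigma\nabla_{(i}b_{j)}-\frac1{\sigma^2}K_{(i}\big(\mathbf h_{j)k}K^k+b_{j)}\big).
\end{aligned} \tag{A2}
$$

For $\mathbf h_{ij}=Y_{ij}$ we have

$$
\delta r_{ij}=\tfrac12\Delta_LY_{ij}+\nabla_{(i}\nabla^kY_{j)k},\qquad
\delta\Gamma^k_{ij}=\nabla_{(i}Y_{j)}{}^k-\tfrac12\nabla^kY_{ij}.
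$$

Insert $b_i=-\sigma\nabla^jY_{ij}-Y_{ij}K^j$, which solves Eq. (15) in vacuum. The terms $\nabla_{(i}\nabla^kY_{j)k}$ cancel, leaving $2\sigma\mathcal E_{ij}=(\mathcal O-\Omega)Y_{ij}$.

For $t=0$, the last line of Eq. (A1) gives

$$
\mathcal E_{+-}=\frac{D_-^2\mathbf h_{++}}{4\sigma}+\frac1\sigma\Big[\nabla^i(\sigma b_i)+2K^ib_i+Y_{ij}K^iK^j\Big]+\nabla_i(Y^{ij}\nabla_j\sigma),
$$

which proves Eq. (19).

In the block $U_1$, with $\mathbf h_{++}=0$, we have $\mathbf h_{ij}=0$ and $b=0$. The first line of Eq. (A1) gives $\mathcal E_{++}=D_+\nabla_iB^i$. Once this vanishes, the second line gives $2\mathcal E_{+i}=-\nabla^j(\mathcal L_B\gamma)_{ij}+(\mathcal L_B\eta)_i$. These are Eqs. (22).

## Appendix B: The operator $\mathcal O$ in NHEK

The Gaussian curvature of $\gamma$ is $-G''/2$. On $\hat S(u)e^{im\Phi}\mathsf m_i\mathsf m_j$ we have

$$
\nabla_1=\sqrt G\,\partial_u,\qquad
\nabla_2=\frac{i(m-2\epsilon G')}{2\sqrt G},\qquad
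\Delta_L=-\nabla^k\nabla_k-2G'' .
$$

The components of $\zeta$ are $\zeta_1=-2u\sqrt G$ and $\zeta_2=2\sqrt G$. The $\zeta$ and $\nabla K$ terms of Eq. (12) combine into $2i\epsilon(\zeta_1\nabla_2-\zeta_2\nabla_1-G')$. Hence

$$
\begin{aligned}
\mathcal O={}&-\partial_u(1-u^2)\partial_u-2i\epsilon(2G\partial_u+G')+\frac{\sigma(m-2\epsilon G')^2}{4G}\\
&-2\sigma G''+2\epsilon u(m-2\epsilon G')-m^2 .
\end{aligned}
$$

The substitution $\hat S=e^{-2i\epsilon\arctan u}S$ removes the imaginary terms and adds $-4(1-u^2)/\sigma^2$ to the potential.

Now use $G'=-4u/\sigma^2$. The terms independent of $m$ sum to $4/(1-u^2)$. The terms linear in $m$ sum to $4\epsilon mu/(1-u^2)+2\epsilon mu$. The quadratic terms sum to $m^2[(1-u^2)^{-1}-u^2/4-7/4]$. This is Eq. (24).

## Appendix C: The exceptional weights in NHEK

Let $m=0$, and first take $h=0$ or $1$. The perturbation is stationary and axisymmetric. We split it into parts odd and even under $(T,\Phi)\to(-T,-\Phi)$, and linearize the standard Weyl–Papapetrou reduction [21].

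*a. Odd part.* This amounts to replacing $dT\to dT+a^T$ and $d\Phi\to d\Phi+a^\Phi$. The $a$'s are one-forms in $(R,u)$, homogeneous in $R$ of degrees $h-1$ and $h$, respectively. The vacuum equations say that the two twist scalars are constant. They vanish on the axis, so both one-forms are closed.

A closed homogeneous form is the differential of a homogeneous function, except for a multiple of $dR/R$ in degree zero. There is therefore exactly one odd class. It is $\mathcal L_\xi g$, with $\xi=\ln R\,\partial_\Phi$ for $h=0$ and $\xi=\ln R\,\partial_T$ for $h=1$.

*b. Even part.* The background Weyl coordinates are $\rho=2R\sqrt{1-u^2}$ and $\tilde z=2Ru$. The variation of $d\tilde z=*d\rho$ is closed and has degree $h+1\ne0$, so $\delta\tilde z$ can be chosen homogeneous. The vector $\delta\rho\,\partial_\rho+\delta\tilde z\,\partial_{\tilde z}$ is smooth on the axis and lies in $P(h)$. Using it as a gauge vector, we may keep the metric in the form

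$$
X(d\Phi+\varpi\,dT)^2+X^{-1}\big[-\rho^2dT^2+e^{2\beta}(d\rho^2+d\tilde z^2)\big].
$$

Let $\Upsilon$ be the twist potential. The pair $(X,\Upsilon)$ is a harmonic map from flat three-space to the hyperbolic plane with metric $(dX^2+d\Upsilon^2)/X^2$. The functions $\varpi$ and $\beta$ follow from it by quadrature. NHEK maps to the geodesic

$$
X=4\operatorname{sech}\alpha,\qquad \Upsilon=4\tanh\alpha,\qquad \alpha=\ln\frac{1+u}{1-u}.
$$

The tangential and normal components of the perturbation obey the Jacobi equations

$$
\Delta f_\parallel=0,\qquad \Delta f_\perp=4\rho^{-2}f_\perp .
$$

The variation $\delta\Upsilon$ is constant on each half of the axis. For $h=1$, homogeneity makes it vanish there. For $h=0$ we arrange the same by subtracting a multiple of the solution $\mathbf h=g$, which changes the jump of $\Upsilon$ between the poles, and adding a constant. Then $\delta X/X$ and $\delta\Upsilon/X$ are smooth, and so are $f_\parallel$ and $f_\perp$.

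The equation for $f_\perp$ is Legendre's equation of order two and degree $h<2$, so $f_\perp=0$. The other equation gives $f_\parallel=cRu$ for $h=1$ and $f_\parallel=c$ for $h=0$.

Regularity requires $\delta\beta=\delta X/X$ on the axis. For $h=0$ the perturbation is an isometry of the target, so $\delta\beta$ is constant. But $\delta X/X=\mp c$ at $u=\pm1$, which forces $c=0$. For either weight, $c=0$ implies $\delta\beta=0$ by regularity and $\delta\varpi=0$ by homogeneity. There is thus at most one even class.

One such class exists at each weight. It is $\mathbf h=g$ for $h=0$, and the first correction in the near-horizon expansion of extremal Kerr for $h=1$ (compare [7,11]). Both change the area of $\mathcal S$. No gauge transformation does so, because $\chi_\pm=0$. Hence $\dim H^1(P(h))=2$ for $h=0,1$.

*c. The weights $-1$ and $-2$.* The Euler characteristic of the Fredholm complex (6) is independent of $h$. It vanishes by Eq. (20). The only highest-weight Killing fields are $\partial_T$, with $h=1$, and $\partial_\Phi$, with $h=0$. For $h=0,1$, Lemma 2 therefore gives

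$$
0=1-2+\dim H^1(P(-1-h))-0 .
$$

So $H^1(P(-1))$ and $H^1(P(-2))$ are one-dimensional.

The first is spanned by $\mathcal L_{T\partial_\Phi}g$. If this were pure gauge within $P(-1)$, some Killing field would have commutator $\partial_\Phi$ with $\partial_T$. No element of $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak u(1)$ does. ∎
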